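\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\barf}{\overline{f}}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dima}{dim_A}
\DeclareMathOperator{\udimloc}{\overline{dim}_{loc}}
\DeclareMathOperator{\ldimloc}{\underline{dim}_{loc}}

\title[Pointwise Assouad dimension and overlaps]{Multifractal analysis for the pointwise Assouad dimension of self-similar measures with overlaps}
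\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every self-similar measure on $\R^d$, with arbitrary overlaps, is pointwise doubling on a set of full Hausdorff dimension. More precisely, for each $\alpha\ge d$, the dimension of the set where the pointwise Assouad dimension is at most $\alpha$ is given by the Legendre transform of the $L^q$-spectrum. The threshold $d$ is optimal, and the example showing this also violates the classical multifractal formalism on the increasing part of the spectrum. Under the weak separation condition no threshold is needed, and we also compute the dimensions of level sets.
\end{abstract}

\maketitle

\section{Introduction}

Many covering and differentiation arguments rely on knowing that the mass of a ball does not grow too much when its radius is doubled. Few measures have this property uniformly, so it is natural to ask where it holds. A measure $\mu$ with support $X\subset\R^d$ is \emph{doubling at} $x\in X$ if
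\[
\sup_{r>0}\frac{\mu(B(x,2r))}{\mu(B(x,r))}<\infty.
\]
We write $D(\mu)$ for the set of such points.

Anttila and Suomala \cite{AS} proved that $D(\mu)$ has full Hausdorff dimension when $\mu$ is a self-similar measure satisfying the open set condition (OSC), although it may be null for the Hausdorff measure of that dimension. They proposed studying the problem under weaker separation conditions. Our first theorem, a consequence of the main result, shows that no separation is needed.

\begin{theorem}\label{thm:doubling}
Every self-similar measure $\mu$ with support $X\subset\R^d$ satisfies $\dimh D(\mu)=\dimh X$.
\end{theorem}

Doubling at a point is quantified by the \emph{pointwise Assouad dimension} $\dima(\mu,x)$ of Anttila \cite{A}. This is the infimum of those $s>0$ for which there is $C=C(x,s)$ such that
\[
\frac{\mu(B(x,R))}{\mu(B(x,r))}\le C\Big(\frac Rr\Big)^s\qquad\text{for all }0<r<R.
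\]
It is finite exactly on $D(\mu)$. The lower and upper pointwise dimensions $\ldimloc(\mu,x)$ and $\udimloc(\mu,x)$ are the lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r\downarrow0$. Put
\begin{align*}
D^\A_\alpha&=\{x\in X\colon\dima(\mu,x)=\alpha\},\\
U^\A_\alpha&=\{x\in X\colon\dima(\mu,x)\le\alpha\},\\
U^\loc_\alpha&=\{x\in X\colon\udimloc(\mu,x)\le\alpha\},
\end{align*}
so that $D^\A_\alpha\subset U^\A_\alpha\subset U^\loc_\alpha$. Let $\tau$ be the $L^q$-spectrum of $\mu$, with the sign that makes it convex (see Section \ref{sec:prelim}), and set
\[
\barf(\alpha)=\inf_{q>0}\,(\alpha q+\tau(q)),\qquad
\alpha_{\min}=-\lim_{q\to\infty}\frac{\tau(q)}q,\qquad
\alpha_{\max}=\inf_V\sup_{x\in V\cap X}\udimloc(\mu,x),
\]
where $V$ ranges over the open sets meeting $X$. Under the OSC, $\alpha_{\min}$ and $\alpha_{\max}$ are the usual endpoints of the multifractal spectrum, and the main theorem of \cite{AS} gives
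\begin{equation}\label{eq:AS}
\dimh D^\A_\alpha=\dimh U^\A_\alpha=\barf(\alpha)\qquad\text{for }\alpha_{\min}\le\alpha<\alpha_{\max}.
\end{equation}

For the pointwise dimension, much is known beyond the OSC. On the increasing part of the spectrum, the \emph{multifractal formalism} predicts that the points of pointwise dimension $\alpha$ form a set of dimension $\barf(\alpha)$. This holds under the weak separation condition \cite{FL} and its asymptotic version \cite{F12}. Without separation, it holds at $\alpha=-\tau'(q)$ whenever $q\ge1$ and the derivative exists \cite{F07}. Barral and Feng \cite{BF} treated $0\le q\le1$ for systems whose self-similar measures all have the expected dimension. On the line, this now covers all systems without exact overlaps \cite{O,KK}. These results give no lower bound for $\dimh U^\A_\alpha$, since membership in $U_\alpha^\A$ is a condition on all pairs of scales.

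In our main result, $\dima X\le d$ denotes the Assouad dimension of the set $X$.

\begin{theorem}\label{thm:main}
Let $\mu$ be any self-similar measure on $\R^d$, with support $X$. If $\alpha\ge d$, or if $\alpha>\dima X$, then
\begin{equation}\label{eq:main}
\dimh U^\A_\alpha=\dimh U^\loc_\alpha=\barf(\alpha).
\end{equation}
\end{theorem}

One would like to have \eqref{eq:main} for every $\alpha\ge\alpha_{\min}$. This is false, and the threshold $d$ cannot be lowered in any dimension.

\begin{theorem}\label{thm:sharp}
For every $d\ge1$, there is a self-similar measure $\mu$ on $\R^d$ such that, for all $d-\frac1{24}<\alpha<d$,
\[
\dimh U^\A_\alpha\le\dimh\{x\in X\colon\ldimloc(\mu,x)<d\}\le d-\tfrac16<\barf(\alpha).
\]
\end{theorem}

Thus the classical formalism can also fail on the increasing part of the spectrum. The earlier counterexamples known to us, such as \cite{HL}, concern $q<0$. Our example on the line falls in the phase transition interval left undecided in \cite{BF}.

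Under the weak separation condition (WSC) of Lau and Ngai \cite{LN}, the whole range is recovered. This condition is weaker than the OSC and holds, for instance, for Bernoulli convolutions associated with Pisot numbers.

\begin{theorem}\label{thm:wsc}
If $\mu$ is a self-similar measure satisfying the WSC, then \eqref{eq:main} holds for all $\alpha\ge\alpha_{\min}$, and \eqref{eq:AS} holds as well.
\end{theorem}

The paper is organised as follows. Section \ref{sec:prelim} contains notation and standard estimates. The proof in \cite{AS} compares balls with symbolic cylinders, which is not possible for general overlaps. In Section \ref{sec:moran}, we instead build Moran sets directly from the measure. At each step, cubes are chosen by means of an $L^q$-sum, and $q$ is raised whenever the mass has been decaying too fast. In Section \ref{sec:ss}, we apply this construction to prove Theorems \ref{thm:doubling}, \ref{thm:main} and \ref{thm:wsc}. Section \ref{sec:sharp} proves Theorem \ref{thm:sharp} and records what remains open.

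\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, and $B(x,r)$ is a closed ball. For $n\ge1$, let $\DD_n$ be the partition of $\R^d$ into half-open dyadic cubes of side $2^{-n}$. For odd $k$, we write $kI$ for the half-open cube concentric with $I$ and $k$ times as wide. For $I,J\in\DD_n$, let $|I-J|$ be $2^n$ times the $\ell^\infty$-distance between their centres. The push-forward of $\mu$ under $g$ is $g\mu$. The Assouad dimension $\dima X$ is the infimum of those $t$ for which every set $X\cap B(x,R)$ can be covered by $C(t)(R/r)^t$ balls of any radius $r<R$.

\subsection{Self-similar measures}
Let $(\varphi_i)_{i\in\Lambda}$ be finitely many contracting similarities of $\R^d$ with ratios $r_i$, and let $(p_i)_{i\in\Lambda}$ be a positive probability vector. The associated \emph{self-similar measure} is the probability measure satisfying $\mu=\sum_ip_i\varphi_i\mu$. After rescaling, its support $X$ has diameter at most $1$.

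For a finite word $\iii$, we denote the corresponding composition and products by $\varphi_\iii$, $r_\iii$ and $p_\iii$, and $\iii^-$ is $\iii$ without its last letter. For $0<r<1$, let $\Lambda_r=\{\iii\colon r_\iii\le r<r_{\iii^-}\}$. Then
\begin{equation}\label{eq:ss}
\mu=\sum_{\iii\in\Lambda_r}p_\iii\varphi_\iii\mu.
\end{equation}
The \emph{WSC} means that the number of distinct maps $\varphi_\iii$, $\iii\in\Lambda_r$, for which $\varphi_\iii(X)$ meets a given ball of radius $r$ is bounded independently of $r$ and of the ball.

Let $r_{\min}=\min_ir_i$ and $\gamma=\max_i\log p_i/\log r_i$. A single term of \eqref{eq:ss} gives
\begin{equation}\label{eq:lowmass}
\mu(B(x,r))\ge(r_{\min}r)^\gamma\qquad(x\in X,\ 0<r<1).
\end{equation}
For $I\in\DD_n$, let $\Lambda(I)$ consist of the words $\iii\in\Lambda_{2^{-n}}$ for which $\varphi_\iii(X)$ meets $I$. These words satisfy $\varphi_\iii(X)\subset3I$, so
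\begin{equation}\label{eq:P}
\mu(I)\le P(I):=\sum_{\iii\in\Lambda(I)}p_\iii\le\mu(3I).
\end{equation}

\subsection{The $L^q$-spectrum}
For $q>0$, put
\[
Z_n(q)=\sum_{I\in\DD_n}\mu(I)^q,\qquad\tau(q)=\lim_{n\to\infty}\frac{\log Z_n(q)}n.
\]
The limit exists for every self-similar measure by a theorem of Peres and Solomyak \cite{PS}. Since the functions $\log Z_n$ are convex, the convergence is uniform on compact subsets of $(0,\infty)$.

Let $m_n=\max_{I\in\DD_n}\mu(I)$. From $m_n^q\le Z_n(q)\le C2^{dn}m_n^q$ we get
\begin{equation}\label{eq:max}
\lim_{n\to\infty}\frac{\log m_n}n=-\alpha_{\min}.
\end{equation}
Hence $\ldimloc(\mu,x)\ge\alpha_{\min}$ on $X$, and $\alpha_{\min}\le\dima X$. Using also $\tau(1)=0$ and $\tau\le d$, we see that
\begin{equation}\label{eq:fbounds}
0\le\barf(\alpha)\le\min\{\alpha,d\}\qquad\text{for }\alpha\ge\alpha_{\min}.
\end{equation}
The upper bounds in our theorems are standard.

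\begin{lemma}\label{lem:upper}
If $\alpha\ge\alpha_{\min}$, then $\dimh U^\loc_\alpha\le\barf(\alpha)$.
\end{lemma}
\begin{proof}
Let $\beta>\alpha$ and $q>0$. Each $x\in U^\loc_\alpha$ lies, for all large $n$, in a cube $3I$ with $I\in\DD_n$ and $\mu(I)\ge2^{-\beta n}$. There are at most $2^{\beta qn}Z_n(q)$ such cubes, so $\dimh U^\loc_\alpha\le\beta q+\tau(q)$.
\end{proof}

There is a constant $C_1\ge2$ with the following property. For all $n,L\ge1$ and $\iii\in\Lambda_{2^{-n}}$, each cube of one of the partitions $\DD_{n+L}$ and $\varphi_\iii(\DD_L)$ meets at most $C_1$ cubes of the other. Comparing each cube with the heaviest cube it meets gives
\begin{equation}\label{eq:copy}
C_1^{-1-q}Z_L(q)\le\sum_{J\in\DD_{n+L}}\varphi_\iii\mu(J)^q\le C_1^{1+q}Z_L(q)\qquad(q>0).
\end{equation}

\section{Construction of large Moran subsets}\label{sec:moran}

In this section, $\mu$ is any Borel probability measure with compact support $X\subset\R^d$. We call $I\in\DD_n$ \emph{dominant} if $\mu(I)>0$ and $\mu(J)\le2\mu(I)$ for all $J\in\DD_n$ with $|I-J|\le4$. A heaviest cube of $\DD_n$ is an example. Our aim is the following criterion.

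\begin{proposition}\label{prop:moran}
Let $\alpha,s\ge0$. Suppose that for every $0<\eps<\frac12$ and all large enough $L$,
\begin{equation}\label{eq:hyp}
\sum_{J\in\DD_{n+L},\,J\subset3I}\Big(\frac{2^{\alpha L}\mu(J)}{\mu(I)}\Big)^q\ge2^{(s-\eps)L}
\end{equation}
holds simultaneously for all $n$, all dominant $I\in\DD_n$ and all $q\ge\eps$.
\begin{enumerate}
\item Then $\dimh U^\A_\alpha\ge s$.
\item Suppose also that there is $b>0$ such that, for infinitely many $L$, every dominant $I\in\DD_n$ admits dominant cubes $J^-,J^+\in\DD_{n+L}$ inside $5I$ with
\begin{equation}\label{eq:lightheavy}
2^{-bL}\mu(I)\le\mu(J^-)\le2^{-\alpha L}\mu(I)\le\mu(J^+).
\end{equation}
Then $\dimh D^\A_\alpha\ge s$.
\end{enumerate}
\end{proposition}

\subsection{Trees of dominant cubes}
Let $I\in\DD_n$. A non-empty family of cubes $J\in\DD_{n+L}$ is \emph{admissible for $I$} if its members are dominant and lie in $5I$, and the cubes $7J$ are pairwise disjoint. The next lemma takes the place of a separation condition.

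\begin{lemma}\label{lem:select}
Let $b>0$ and let $L$ be large in terms of $b$ and $d$. Let $I\in\DD_n$ be dominant and $a\ge2^{-bL}\mu(I)$. Let $\FF\subset\DD_{n+L}$ be a non-empty family of cubes in $3I$, each of mass at least $a$. Then there is an admissible family for $I$ consisting of at least $\#\FF/L^{d+1}$ cubes of mass at least $a$. Each of its members $J^*$ satisfies $|J^*-J|\le4(bL+1)$ for some $J\in\FF$.
\end{lemma}
\begin{proof}
Start from $J\in\FF$. While the current cube is not dominant, move to a cube of $\DD_{n+L}$ at distance at most $4$ with more than twice its mass. We may assume that $4(bL+2)\le2^L$, so the first $\lfloor bL\rfloor+2$ moves stay inside $5I$. Every cube of $\DD_{n+L}$ in $5I$ has mass at most $2\mu(I)$, since $I$ is dominant. Hence the process stops after at most $bL+1$ moves, at a dominant cube $J^*\subset5I$ of mass at least $a$.

Choose a maximal subfamily of $\FF$ with mutual distances at least $8(bL+1)+7$. For large $L$, it has at least $\#\FF/L^{d+1}$ members. The corresponding cubes $J^*$ have mutual distances at least $7$, so they form an admissible family.
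\end{proof}

Let $n_0<n_1<\cdots$ be positive integers with $n_{k+1}-n_k\ge2$ and $n_{k+1}/n_k\to1$. A \emph{tree} is obtained by starting from a dominant cube in $\DD_{n_0}$ and assigning to each chosen $I\in\DD_{n_k}$ an admissible family of $N(I)$ \emph{children} in $\DD_{n_{k+1}}$. If $J$ is a child of $I$, then the closure of $7J$ lies in $7I$. Thus each branch $(I_k)_{k\ge0}$ determines a point $x\in X\cap\bigcap_k7I_k$. We denote the set of these points by $\Omega$. Since $B(x,2^{-n_k})\subset9I_k$ and $I_k$ is dominant,
\begin{equation}\label{eq:balls}
\frac{\mu(B(x,2^{-n_k}))}{2\cdot9^d}\le\mu(I_k)\le\mu(B(x,4\sqrt d\,2^{-n_k})).
\end{equation}

\begin{lemma}\label{lem:tree}
\begin{enumerate}
\item If $N(I_0)\cdots N(I_{k-1})\ge2^{(t-o(1))n_k}$ uniformly over the branches, then $\dimh\Omega\ge t$.
\item If $n_{k+1}-n_k=L$ for all $k$, then the point $x$ of a branch $(I_k)$ satisfies
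\[
\dima(\mu,x)=\limsup_{j\to\infty}\ \sup_k\frac1{jL}\log\frac{\mu(I_k)}{\mu(I_{k+j})}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Distribute a unit mass on $\Omega$ by dividing it equally among the children at every step. A ball of radius $r\in(2^{-n_{k+1}},2^{-n_k}]$ meets boundedly many of the cubes $7I_k$, so it receives mass at most $r^{t-o(1)}$. The mass distribution principle gives (1).

For (2), the inequality ``$\ge$'' is immediate from \eqref{eq:balls}. Conversely, suppose that $t>0$ and $\mu(I_k)\le2^{tjL}\mu(I_{k+j})$ for all $k$ and all $j\ge j_0$. Given $r<R\le2^{-n_0}$, take the largest $k$ with $2^{-n_k}\ge R$ and the smallest $j\ge j_0$ with $4\sqrt d\,2^{-n_{k+j}}\le r$. Then $2^{jL}\le CR/r$, and \eqref{eq:balls} gives $\mu(B(x,R))\le C'(R/r)^t\mu(B(x,r))$. Larger radii affect only the constant.
\end{proof}

\subsection{Adjusting the exponent along a branch}
The rule for choosing $q$ below, and its analysis through the squares $y_k^2$, are adapted from the drift-plus-penalty method of queueing theory \cite{N}. The insertion of rare balanced stretches in Step 3 follows an idea of \cite[Section 3.3]{AS}.

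\begin{proof}[Proof of Proposition \ref{prop:moran}]
Fix $0<\eps<\frac12$, put $H=\alpha+1+(d+1)/\eps$, and let $L$ be large.

\emph{Step 1: one generation.} We claim that for each dominant $I\in\DD_n$ and each $q\ge\eps$, there are a number $e$ and an admissible family of $N(I)$ cubes $J\in\DD_{n+L}$ such that
\begin{gather}
\mu(J)\ge2^{-(\alpha+e)L}\mu(I),\qquad N(I)\ge2^{(s-2\eps+qe)L},\label{eq:step}\\
e\ge-\alpha-1,\qquad qe\le d+1.\label{eq:e}
\end{gather}

List the $K=3^d2^{dL}$ cubes in \eqref{eq:hyp} as $J_1,J_2,\ldots$ by decreasing mass, and let $a_1\ge a_2\ge\cdots$ be the corresponding terms. Since $\sum_ja_j\le(1+\log K)\max_jja_j$, some $m\le K$ satisfies
\[
ma_m\ge\frac{2^{(s-\eps)L}}{1+\log K}.
\]
Define $e$ by $\mu(J_m)=2^{-(\alpha+e)L}\mu(I)$, so that $a_m=2^{-qeL}$. The first inequality in \eqref{eq:e} follows from $\mu(J_m)\le2\mu(I)$, and the second from $m\le K$. In particular, $|e|\le H$ and $\alpha+e\le H$. Now Lemma \ref{lem:select}, with $b=H$ and $\FF=\{J_1,\ldots,J_m\}$, gives \eqref{eq:step}. The required size of $L$ does not depend on $I$ or $q$.

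\emph{Step 2: sublevel sets.} Put $\kappa=2\eps/H^2$. We build a tree in which each cube $I_k$ carries a number $y_k\ge0$, starting with $y_0=0$. Choose the children of $I_k$ by Step 1 with
\[
q_k=\eps+\kappa y_k.
\]
If $e_k$ is the resulting value of $e$, give each child the number
\[
y_{k+1}=\max\{0,y_k+e_k\}.
\]
Along every branch,
\begin{equation}\label{eq:drift}
y_{k+1}^2-y_k^2\le2y_ke_k+H^2.
\end{equation}

By \eqref{eq:e} and \eqref{eq:drift},
\[
q_ke_k\ge-(\alpha+1)\eps+\tfrac\kappa2(y_{k+1}^2-y_k^2)-\eps.
\]
We substitute this in \eqref{eq:step} and sum. The squares telescope, leaving
\begin{equation}\label{eq:entropy}
\sum_{i<k}\log N(I_i)\ge kL\big(s-(\alpha+4)\eps\big).
\end{equation}
Thus $\dimh\Omega\ge s-(\alpha+4)\eps$ by Lemma \ref{lem:tree}(1).

On the other hand, \eqref{eq:e} gives $\kappa y_ke_k\le d+1$. By \eqref{eq:drift}, we therefore have $y_{k+1}^2-y_k^2\le H'$, where $H'=2(d+1)/\kappa+H^2$. Consequently, for all $k$ and $j$,
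\begin{equation}\label{eq:window}
\sum_{i=k}^{k+j-1}e_i\le y_{k+j}-y_k\le\sqrt{y_k^2+H'j}-y_k\le\sqrt{H'j}.
\end{equation}
By \eqref{eq:step} and Lemma \ref{lem:tree}(2), $\Omega\subset U^\A_\alpha$. Letting $\eps\downarrow0$ proves (1).

\emph{Step 3: level sets.} Take a large $L$ for which \eqref{eq:lightheavy} is also available. We modify the construction at the steps $k$ belonging to the stretches $S_l=[2^l,2^l+l)$, $l\ge1$. At such a step, we keep $y_{k+1}=y_k$, choose a single child, and define $e_k$ by the equality
\[
\mu(I_{k+1})=2^{-(\alpha+e_k)L}\mu(I_k).
\]
The child is $J^-$ if the sum of the preceding $e_i$ in the same stretch is at most $0$, and $J^+$ otherwise. In the first case $0\le e_k\le b$, and in the second $-\alpha-1\le e_k\le0$. Hence the partial sums within a stretch stay in $[-\alpha-1,b]$.

The arguments for \eqref{eq:entropy} and \eqref{eq:window} still apply to the sums over the unmodified steps. The modified steps have density zero, so again $\dimh\Omega\ge s-(\alpha+4)\eps$. Any $j$ consecutive steps meet at most $2+\log j$ stretches, so $\sum_{i=k}^{k+j-1}e_i\le C\sqrt j$ for all $k$ and $j$. This gives $\dima(\mu,x)\le\alpha$ on $\Omega$. Finally,
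\[
\log\frac{\mu(I_{2^l})}{\mu(I_{2^l+l})}\ge(\alpha l-\alpha-1)L
\]
for every $l$, which gives the reverse inequality. Thus $\Omega\subset D^\A_\alpha$, and (2) follows.
\end{proof}

\section{Multifractal analysis of self-similar measures}\label{sec:ss}

We now return to a self-similar measure $\mu$.

\subsection{Arbitrary overlaps}
For $q\le1$, overlaps can only help in \eqref{eq:hyp}. We see this by a concavity argument of the kind used in \cite{PS}. For $q\ge1$, it is enough to count cubes, and this is where the restriction on $\alpha$ enters.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:upper} and Proposition \ref{prop:moran}, it suffices to verify \eqref{eq:hyp} with $s=\barf(\alpha)$. Let $I\in\DD_n$ be dominant, and let $J$ range over $\DD_{n+L}$.

Suppose that $\eps\le q\le1$. By \eqref{eq:ss}, the concavity of $t\mapsto t^q$, \eqref{eq:P} and \eqref{eq:copy},
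\[
\sum_{J\subset3I}\mu(J)^q
\ge P(I)^q\sum_{\iii\in\Lambda(I)}\frac{p_\iii}{P(I)}\sum_J\varphi_\iii\mu(J)^q
\ge C_1^{-2}\mu(I)^qZ_L(q).
\]
The left side of \eqref{eq:hyp} is therefore at least $2^{(\alpha q+\tau(q)-o(1))L}$, uniformly in $q\in[\eps,1]$. For large $L$, this is at least $2^{(s-\eps)L}$.

Suppose that $q\ge1$. At most $2^{\alpha L}$ of the cubes $J\subset I$ have positive mass. This is trivial if $\alpha\ge d$, and it holds for large $L$, uniformly in $I$, if $\alpha>\dima X$. H\"older's inequality gives
\[
\sum_{J\subset I}\mu(J)^q\ge2^{\alpha L(1-q)}\mu(I)^q.
\]
Hence the left side of \eqref{eq:hyp} is at least $2^{\alpha L}$, and $\alpha\ge s$ by \eqref{eq:fbounds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:doubling}]
Take $\alpha=\max\{d,\gamma\}$. Then $U^\loc_\alpha=X$ by \eqref{eq:lowmass}, and $U^\A_\alpha\subset D(\mu)$. Apply Theorem \ref{thm:main}.
\end{proof}

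\subsection{The weak separation condition}
Assume the WSC for the rest of this section. The words in $\Lambda(I)$ then define at most $C_2$ distinct maps, for some constant $C_2$. By \eqref{eq:P}, if $\mu(I)>0$, one of these maps, which we call $h_I$, satisfies
\begin{equation}\label{eq:hI}
\mu\ge C_2^{-1}\mu(I)\,h_I\mu.
\end{equation}
In particular, for each $L$ there is $J\in\DD_{n+L}$ inside $3I$ with
\begin{equation}\label{eq:heavy}
\mu(J)\ge(C_1C_2)^{-1}m_L\,\mu(I).
\end{equation}
For a bound in the other direction, we use the maximal ball argument of Feng and Lau \cite{FL}.

\begin{lemma}\label{lem:ball}
There are an open ball $V$ meeting $X$ and a constant $C_3$ such that $\mu(h_I(E))\le C_3\mu(I)\mu(E)$ for all dominant $I$ and all Borel sets $E\subset V$.
\end{lemma}
\begin{proof}
For an open ball of radius $\rho<1$, count the distinct maps $\varphi_\jjj$, $\jjj\in\Lambda_\rho$, for which $\varphi_\jjj(X)$ meets the ball. Choose $\rho$ and a ball $V$ maximising this number, and call the maps $g_1,\ldots,g_M$.

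Write $h=h_I=\varphi_\iii$. If $\jjj\in\Lambda_\rho$, then $\iii\jjj\in\Lambda_{r_\iii\rho}$. So the $M$ distinct maps $hg_1,\ldots,hg_M$ are counted for the ball $h(V)$, and by maximality no others are. In \eqref{eq:ss} at scale $r_\iii\rho$, the total weight of the words defining $hg_j$ is at most $\mu(hg_j(X))\le\mu(3I)\le2\cdot3^d\mu(I)$. Hence
\[
\mu(h(E))\le2\cdot3^d\mu(I)\sum_{j=1}^Mg_j\mu(E).
\]
By \eqref{eq:ss}, each $g_j\mu$ is at most a constant multiple of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wsc}]
Write $s=\barf(\alpha)$. By Lemma \ref{lem:upper}, only lower bounds are needed.

\emph{Step 1: sublevel sets for $\alpha>\alpha_{\min}$.} Fix $\alpha'\in(\alpha_{\min},\alpha)$. By \eqref{eq:max}, the cube in \eqref{eq:heavy} has mass at least $2^{-\alpha'L}\mu(I)$ for large $L$. If $q\ge q_1:=d/(\alpha-\alpha')$, this cube alone contributes at least $2^{dL}\ge2^{sL}$ to \eqref{eq:hyp}. If $\eps\le q\le q_1$, then \eqref{eq:hI} and \eqref{eq:copy} bound the left side of \eqref{eq:hyp} from below by
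\[
C_2^{-q}C_1^{-1-q}2^{\alpha qL}Z_L(q).
\]
This is at least $2^{(s-\eps)L}$ for large $L$, uniformly in $q\in[\eps,q_1]$. Proposition \ref{prop:moran}(1) gives $\dimh U^\A_\alpha\ge s$.

\emph{Step 2: level sets for $\alpha_{\min}<\alpha<\alpha_{\max}$.} We verify \eqref{eq:lightheavy} with $b=\gamma+1$. Applying Lemma \ref{lem:select} to the cube in \eqref{eq:heavy} gives $J^+$ for all large $L$.

To find $J^-$, fix $\beta\in(\alpha,\alpha_{\max})$ and let $V$ be as in Lemma \ref{lem:ball}. There is $z\in V\cap X$ with $\udimloc(\mu,z)>\beta$. Hence, for infinitely many $L$, the ball $E_L=B(z,L^22^{-L})$ lies in $V$ and has mass at most $2^{-\beta L}$. Take such an $L$ large, and let $I\in\DD_n$ be dominant. By \eqref{eq:lowmass} and \eqref{eq:hI}, some cube of $\DD_{n+L}$ inside $3I$ meets $h_I(B(z,2^{-L}))$ and has mass at least $2^{-bL}\mu(I)$. Lemma \ref{lem:select} replaces it by a dominant cube $J^-\subset5I$ with the same lower bound, lying within distance $O(L)2^{-n-L}$ of $h_I(z)$. The ball $h_I(E_L)$ has radius at least $r_{\min}L^22^{-n-L}$, so it contains $J^-$. By Lemma \ref{lem:ball},
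\[
\mu(J^-)\le C_32^{-\beta L}\mu(I)\le2^{-\alpha L}\mu(I).
\]
Proposition \ref{prop:moran}(2) gives $\dimh D^\A_\alpha\ge s$.

\emph{Step 3: the endpoint $\alpha=\alpha_{\min}$.} Here we use a tree with growing steps. By \eqref{eq:heavy}, $m_{n+L}\ge m_nm_L/(C_1C_2)$. Fekete's lemma and \eqref{eq:max} give
\begin{equation}\label{eq:frostman}
m_L\le C_1C_22^{-\alpha L}.
\end{equation}
Thus $\Theta(x,r)=r^{-\alpha}\mu(B(x,r))$ is bounded. For $r\le R/2$, apply this bound to each term of \eqref{eq:ss} at scale $R/2$. Only words with $\varphi_\iii(X)\subset B(x,R)$ contribute to $\mu(B(x,r))$, so
\begin{equation}\label{eq:monotone}
\Theta(x,r)\le C\,\Theta(x,R)\qquad(0<r\le R\le1),
\end{equation}
the case $r>R/2$ being trivial.

Next we count the cubes for which \eqref{eq:frostman} is almost attained. For $q\ge1$ and $I\in\DD_n$, the convexity of $t\mapsto t^q$, \eqref{eq:P} and \eqref{eq:copy} give
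\[
\sum_{J\in\DD_{n+L},\,J\subset I}\mu(J)^q\le C_1^{2q}\mu(3I)^qZ_L(q).
\]
Summing over $I$ yields $Z_{n+L}(q)\le C_4^qZ_n(q)Z_L(q)$, where we may take $C_4=3^dC_1^2C_2$. By Fekete's lemma, $Z_L(q)\ge C_4^{-q}2^{\tau(q)L}$. The numbers $\theta_J=2^{\alpha L}\mu(J)$, $J\in\DD_L$, therefore satisfy
\[
\theta_J\le C_4,\qquad\sum_J\theta_J^q\ge C_4^{-q}2^{sL}.
\]
Fix $\eps>0$, let $L$ be large, and take $q=\eps L$. The $O(2^{dL})$ non-zero terms with $\theta_J<C_4^{-1}2^{-(d+1)/\eps}$ contribute at most $C_4^{-q}/2$ to the sum. Since $s\ge0$, at least $\frac12C_4^{-2\eps L}2^{sL}$ cubes have $\theta_J\ge C_4^{-1}2^{-(d+1)/\eps}$.

Given a dominant $I\in\DD_n$, map these cubes by $h_I$, and replace each image by a cube of $\DD_{n+L}$ of largest $h_I\mu$-mass among those it meets. Each cube is obtained at most $C_1$ times. By \eqref{eq:hI} and Lemma \ref{lem:select}, there are $c=c(\eps)\in(0,1)$ and $L_0$ with the following property. For $L\ge L_0$, every dominant $I$ has an admissible family of at least $C_4^{-3\eps L}2^{sL}$ cubes in $\DD_{n+L}$, each of mass at least $c\,2^{-\alpha L}\mu(I)$.

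Build a tree from these families with $n_{k+1}-n_k=L_0+k$. By Lemma \ref{lem:tree}(1), $\dimh\Omega\ge s-3\eps\log C_4$. Let $x\in\Omega$ and $r<R\le2^{-n_0}$. Take the largest $k$ with $2^{-n_k}\ge R$ and the smallest $l$ with $4\sqrt d\,2^{-n_l}\le r$. By \eqref{eq:monotone} and \eqref{eq:balls},
\[
\frac{\Theta(x,R)}{\Theta(x,r)}\le C'\frac{2^{\alpha n_k}\mu(I_k)}{2^{\alpha n_l}\mu(I_l)}\le C'c^{-(l-k)}.
\]
Since $n_{l-1}-n_{k+1}\le\log(R/r)+O(1)$, we have $l-k=O(1+\sqrt{\log(R/r)})$. Therefore $\dima(\mu,x)\le\alpha_{\min}$. The reverse inequality holds everywhere on $X$, so $\Omega\subset D^\A_{\alpha_{\min}}$. Letting $\eps\downarrow0$ completes the proof.
\end{proof}

\section{Sharpness of the threshold}\label{sec:sharp}

Absolutely continuous self-similar measures on the line can have points of pointwise dimension less than $1$; see \cite{F12,JSS}. We show that Sobolev regularity of the density makes the set of these points too small for the formalism to hold. The regularity comes from the classical Fourier argument for projections, see for example \cite{PSch}.

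\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\nu$ be the distribution of $\sum_{k\ge1}2^{-k}v_k$, where the $v_k$ are independent and equal $(0,0)$, $(1,0)$, $(0,1)$ with probabilities $\frac35,\frac15,\frac15$. The image $\mu_t$ of $\nu$ under $(x,y)\mapsto x+ty$ is the self-similar measure with these weights for the maps
\[
x\mapsto\frac x2,\qquad x\mapsto\frac{x+1}2,\qquad x\mapsto\frac{x+t}2.
\]
We first show that $\mu_t$ proves the case $d=1$ for almost every $t$.

\emph{Step 1: regularity.} Summing over dyadic squares $Q$ of side $2^{-n}$, we have
\[
(\nu\times\nu)\{|z-z'|\le2^{-n}\}\le9\sum_Q\nu(Q)^2=9\Big(\frac{11}{25}\Big)^n.
\]
Since $25/11>2^{7/6}$, the energy $\iint|z-z'|^{-7/6}\,d\nu\,d\nu$ is finite. By \cite[Lemma 12.12]{M}, it is a constant multiple of $\int_{\R^2}|\widehat\nu(\zeta)|^2|\zeta|^{-5/6}\,d\zeta$. The substitution $\zeta=(\xi,t\xi)$ and Fubini's theorem show that
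\[
\int_\R|\widehat{\mu_t}(\xi)|^2|\xi|^{1/6}\,d\xi<\infty
\]
for almost every $t$. Fix such a $t$ and write $\mu=\mu_t$. By Plancherel's theorem, $\mu$ has a density $g\in L^2$ with $\|g(\cdot+u)-g\|_2^2\le C|u|^{1/6}$. Let $g_n$ equal $2^n\mu(J)$ on each $J\in\DD_n$. Then
\begin{equation}\label{eq:sobolev}
\|g_{n+1}-g_n\|_2^2\le\|g-g_n\|_2^2\le2^n\int_{|u|\le2^{-n}}\|g(\cdot+u)-g\|_2^2\,du\le C'2^{-n/6}.
\end{equation}

\emph{Step 2: points of small dimension.} Call $J\in\DD_{n+1}$ \emph{bad} if $|g_{n+1}-g_n|>n^{-2}$ on $J$. By \eqref{eq:sobolev}, there are $O(n^42^{5n/6})$ bad intervals in $\DD_{n+1}$. Hence the set $E$ of points lying in $3J$ for infinitely many bad $J$ has $\dimh E\le\frac56$.

Let $x\notin E$, and let $G_n$ be the largest value of $g_n$ on the intervals $J\in\DD_n$ with $x\in3J$. If $x\in3J$, the same is true for the dyadic parent of $J$. So $G_{n+1}\le G_n+n^{-2}$ for large $n$, and $(G_n)$ is bounded. Since $\mu(B(x,2^{-n}))\le3\cdot2^{-n}G_n$, we conclude that
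\[
\{x\in X\colon\ldimloc(\mu,x)<1\}\subset E.
\]

\emph{Step 3: the Legendre transform.} H\"older's inequality gives $\tau(q)\ge1-q$ for $q\ge1$. Since $g\in L^2$, we have $\tau(2)\le-1$. Convexity and $\tau(1)=0$ then give $\tau(q)\ge1-q$ for $q<1$ too. Iterating the first map shows that $m_n\ge c(3/5)^n\ge c2^{-3n/4}$, so also $\tau(q)\ge-3q/4$. For $\frac34\le\alpha\le1$, put $\theta=4\alpha-3\in[0,1]$. Then, for all $q>0$,
\[
\alpha q+\tau(q)\ge\alpha q+\theta(1-q)-(1-\theta)\tfrac34q=\theta.
\]
Thus $\barf(\alpha)\ge4\alpha-3>\frac56$ for $\frac{23}{24}<\alpha<1$. This settles the case $d=1$.

For $d\ge2$, take the product of $\mu_t$ with Lebesgue measure on $[0,1]^{d-1}$. It is self-similar, with all ratios equal to $\frac12$. Its lower pointwise dimension is at least $d$ outside $E\times[0,1]^{d-1}$, a set of dimension at most $d-\frac16$. Its $L^q$-spectrum is $\tau(q)+(d-1)(1-q)$, so its Legendre transform at $\alpha+d-1$ equals $\barf(\alpha)+d-1$. The claim follows.
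\end{proof}

\begin{remark}
In this example $\barf(d)=d$. By Theorem \ref{thm:main}, the function $\alpha\mapsto\dimh U^\A_\alpha$ therefore jumps by at least $\frac16$ at $\alpha=d$.
\end{remark}

\begin{remark}
Two questions are left open for general self-similar measures. First, Theorem \ref{thm:sharp} disproves the second equality in \eqref{eq:main} for $\alpha<d$, but we do not know whether the first can fail. Second, Theorem \ref{thm:main} gives only an approximate statement about level sets. The concave function $\barf$ increases strictly until it reaches $\dimh X$. So if $\alpha$ is in the range of the theorem and $\barf(\alpha)<\dimh X$, then Lemma \ref{lem:upper} yields
\[
\dimh\{x\in X\colon\alpha-\eps<\dima(\mu,x)\le\alpha\}=\barf(\alpha)\qquad\text{for every }\eps>0.
\]
Without the WSC, we do not know whether $D^\A_\alpha$ itself has this dimension.
\end{remark}

\begin{thebibliography}{99}

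\bibitem{A} R. Anttila. Pointwise Assouad dimension for measures. arXiv:2203.15301, 2022.

\bibitem{AS} R. Anttila and V. Suomala. Multifractal analysis for the pointwise Assouad dimension of self-similar measures. arXiv:2401.03953, 2024.

\bibitem{BF} J. Barral and D.-J. Feng. On multifractal formalism for self-similar measures with overlaps. \emph{Math. Z.}, 298:359--383, 2021.

\bibitem{F07} D.-J. Feng. Gibbs properties of self-conformal measures and the multifractal formalism. \emph{Ergodic Theory Dynam. Systems}, 27:787--812, 2007.

\bibitem{F12} D.-J. Feng. Multifractal analysis of Bernoulli convolutions associated with Salem numbers. \emph{Adv. Math.}, 229:3052--3077, 2012.

\bibitem{FL} D.-J. Feng and K.-S. Lau. Multifractal formalism for self-similar measures with weak separation condition. \emph{J. Math. Pures Appl.}, 92:407--428, 2009.

\bibitem{HL} T.-Y. Hu and K.-S. Lau. Multifractal structure of convolution of the Cantor measure. \emph{Adv. in Appl. Math.}, 27:1--16, 2001.

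\bibitem{JSS} T. Jordan, P. Shmerkin and B. Solomyak. Multifractal structure of Bernoulli convolutions. \emph{Math. Proc. Cambridge Philos. Soc.}, 151:521--539, 2011.

\bibitem{KK} S. Kittle and C. Kogler. The exact overlaps conjecture for self-similar measures on the real line. arXiv:2610.10511, 2026.

\bibitem{LN} K.-S. Lau and S.-M. Ngai. Multifractal measures and a weak separation condition. \emph{Adv. Math.}, 141:45--96, 1999.

\bibitem{M} P. Mattila. \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, 1995.

\bibitem{N} M. J. Neely. \emph{Stochastic Network Optimization with Application to Communication and Queueing Systems}. Morgan \& Claypool, 2010.

\bibitem{O} OpenAI. The entropy-rate dimension formula for self-similar measures on the line. Preprint, github.com/openai/math, 2026.

\bibitem{PSch} Y. Peres and W. Schlag. Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions. \emph{Duke Math. J.}, 102:193--251, 2000.

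\bibitem{PS} Y. Peres and B. Solomyak. Existence of $L^q$ dimensions and entropy dimension for self-conformal measures. \emph{Indiana Univ. Math. J.}, 49:1603--1621, 2000.

\end{thebibliography}

\end{document}
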